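\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Lavrentiev's gap and density of smooth functions\\
for intrinsic graphs in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sobolev intrinsic graphs in the Heisenberg group $\HH^n$ can be defined by asking that the nonlinear intrinsic gradient, taken in distributions, belong to $L^p$, or by smooth approximation. We prove that the two definitions agree for continuous functions, for all $n$ and $p$, and for all functions if $n\ge2$ and $p\ge2$. They differ if $n=1$ or $p<3/2$. In that case every functional of $p$-growth has a Lavrentiev gap for some smooth datum; in particular, so does the area in every $\HH^n$. For $n\ge2$ and $3/2\le p<2$ we obtain density under an additional assumption.
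\end{abstract}

\section{Introduction}

We are concerned with the minimization of
\begin{equation}\label{func}
\cF[\phi]:=\int_\Omega F(x,\phi,\nabla^\phi\phi)\,dx,
\end{equation}
where $\Omega\subset\R^{2n}$ is open and bounded, $n\ge1$, and $\nabla^\phi\phi$ is the intrinsic gradient of $\phi:\Omega\to\R$. The integrand $F:\R^{2n}\times\R\times\R^{2n-1}\to\R$ is measurable in $x$, continuous in the other variables, and for some $1\le p<\infty$ and $\nu,L>0$ it satisfies
\begin{equation}\label{growth}
\nu|\xi|^p-L\le F(x,s,\xi)\le L(1+|\xi|^p).
\end{equation}
No convexity is assumed. Put $m=n-1$ and write the points of $\HH^n$ as $(s,x)$, where $s\in\R$ and $x=(\eta,z,\tau)\in\R\times\R^{2m}\times\R$. In suitable coordinates the left-invariant horizontal fields are
\[
\partial_s,\qquad Z_0=\partial_\eta+s\,\partial_\tau,\qquad
Z_{2j-1}=\partial_{z_{2j-1}},\qquad Z_{2j}=\partial_{z_{2j}}+z_{2j-1}\partial_\tau\qquad(1\le j\le m).
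\]
The intrinsic graph of $\phi$ is the set $\{s=\phi(x)\}$, and its slope is
\[
\nabla^\phi\phi:=(\cB\phi,Z_1\phi,\dots,Z_{2m}\phi),\qquad
\cB\phi:=\partial_\eta\phi+\tfrac12\partial_\tau(\phi^2).
\]
The first component is Burgers' operator, so $\nabla^\phi\phi$ is nonlinear in $\phi$. Such graphs are the basic hypersurfaces of geometric measure theory in $\HH^n$, see \cite{FSS01,ASV}.

There are two natural domains for \eqref{func}. The intrinsic gradient is a distribution whenever $\phi\in L^2$, which leads to
\[
W^p(\Omega):=\{\phi\in L^2(\Omega):\ \nabla^\phi\phi\in L^p(\Omega;\R^{2n-1})\}.
\]
The other domain, $H^p(\Omega)$, consists of those $\phi\in W^p(\Omega)$ for which there are $\phi_k\in C^\infty(\Omega)$ with
\begin{equation}\label{conv}
\phi_k\to\phi\ \text{ in }L^2(\Omega),\qquad
\nabla^{\phi_k}\phi_k\to\nabla^\phi\phi\ \text{ in }L^p(\Omega).
\end{equation}
For the Euclidean gradient the analogous classes coincide by the Meyers--Serrin theorem \cite{MS}. This remains true for linear systems of Lipschitz vector fields \cite{FSS96,GN}. When such a theorem fails, the infimum of a functional may depend on the class of competitors. This is Lavrentiev's phenomenon \cite{Lav,Zhi}.

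For the intrinsic gradient, the results known to us require $\phi$ to be continuous and $\nabla^\phi\phi$ to be locally bounded. The case of a continuous gradient is covered by \cite{ASV,BS}, and by \cite{ADD} in groups of step two. Continuous functions with a bounded gradient are locally intrinsic Lipschitz \cite{BCS}, and intrinsic Lipschitz functions can be approximated by smooth ones \cite{CMPS}. Bounded sources are also assumed in the related works \cite{Daf,ABC} on continuous solutions of balance laws. Variational problems, however, provide only integral bounds. The intrinsic Sobolev class used in \cite{MV,SV} is defined by approximation rather than in distributions. Young \cite{You} notes that little is known about functions with a square integrable intrinsic gradient, and that this is an obstacle in the blow-up analysis of minimal surfaces. Our aim is to decide when $H^p=W^p$.

\medskip
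\noindent{\bf Main models.} The principal examples are the area functional and the intrinsic Dirichlet energy,
\[
\mathcal A[\phi]:=\int_\Omega\sqrt{1+|\nabla^\phi\phi|^2}\,dx,\qquad
\mathcal D[\phi]:=\frac12\int_\Omega|\nabla^\phi\phi|^2\,dx.
\]
For both of them our answer is complete. Lavrentiev's phenomenon occurs for $\mathcal A$ in every $\HH^n$, and it occurs for $\mathcal D$ if and only if $n=1$. Among continuous competitors it never occurs.

In $\HH^1$ the obstruction is elementary: the shock $\phi=\sgn\tau$ satisfies $\cB\phi=0$. For $n\ge2$ a shock front would have to be tangent to the non-integrable distribution spanned by $Z_1,\dots,Z_{2m}$, so there are no smooth fronts. We show that fronts lying over Cantor sets of positive measure do exist when $p$ is small.

\medskip
\noindent{\bf Lavrentiev's phenomenon.} For $\phi_0\in C^\infty(\R^{2n})$ let $W^p_{\phi_0}(\Omega)$ be the set of $\phi\in W^p(\Omega)$ that are equal to $\phi_0$ outside a compact subset of $\Omega$.

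\begin{theo}[Absence and presence of the gap]\label{T1}
Let $F$ be as above.
\begin{enumerate}
\item[(i)] If $n\ge2$ and $p\ge2$, then for every $\Omega$ and $\phi_0$
\[
\inf_{W^p_{\phi_0}(\Omega)}\cF=\inf_{\phi_0+C_c^\infty(\Omega)}\cF.
\]
\item[(ii)] For all $n\ge1$ and $p\ge1$, and for every $\Omega$ and $\phi_0$,
\[
\inf_{W^p_{\phi_0}(\Omega)\cap C(\Omega)}\cF=\inf_{\phi_0+C_c^\infty(\Omega)}\cF.
\]
\item[(iii)] If $n=1$ or $p<3/2$, then there are a box $\Omega$ and $\phi_0\in C^\infty(\R^{2n})$ such that
\[
\inf_{W^p_{\phi_0}(\Omega)\cap L^\infty(\Omega)}\cF<\inf_{\phi_0+C_c^\infty(\Omega)}\cF.
\]
\end{enumerate}
\end{theo}

\noindent{\bf Density results.} Given $\theta\in C_c^\infty(\R)$, set $\beta(r)=\int_{-\infty}^r\theta(s)\,ds$ and $q(r)=\int_{-\infty}^r s\,\theta(s)\,ds$. We say that $\phi$ \emph{obeys the chain rule} if for every such $\theta$
\begin{equation}\label{CR}
\partial_\eta\beta(\phi)+\partial_\tau q(\phi)=\theta(\phi)\,\cB\phi
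\qquad\text{in distributions.}
\end{equation}
In the language of conservation laws, $\phi$ produces no entropy.

\begin{theo}[Density of smooth functions]\label{T2}
Let $1\le p<\infty$. A function $\phi\in W^p(\Omega)$ belongs to $H^p(\Omega)$ if and only if it obeys the chain rule. This is so in each of the following cases:
\begin{enumerate}
\item[(i)] $n\ge2$ and $p\ge2$;
\item[(ii)] $\phi$ is continuous;
\item[(iii)] $n\ge2$, $p\ge3/2$, and $\partial_\eta\phi\in L^{3/2}_\loc(\Omega)$.
\end{enumerate}
If $\phi\in H^p(\Omega)\cap W^p_{\phi_0}(\Omega)$, then \eqref{conv} holds with $\phi_k\in\phi_0+C_c^\infty(\Omega)$. If $\phi$ is continuous, the $\phi_k$ can be chosen to converge also locally uniformly.
\end{theo}

The proof of (i) obtains the chain rule from $Z_1\phi,Z_2\phi\in L^2_\loc$ and $\cB\phi\in L^1_\loc$ alone. The next theorem shows that the exponent $2$ in this statement is optimal, and so is the exponent $3/2$ in (iii).

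\begin{theo}[Failure of density]\label{T3}
Let $n\ge2$ and $1\le p<2$. On some box $\Omega$ there is a bounded function $\phi$, independent of $\eta$, that does not obey the chain rule, although $Z_1\phi,\dots,Z_{2m}\phi\in L^p(\Omega)$ and $\cB\phi\in L^1(\Omega)$. If $p<3/2$, one can have in addition $\cB\phi\in L^p(\Omega)$, so that $\phi\in W^p(\Omega)\setminus H^p(\Omega)$.
\end{theo}

\begin{rem}\rm
One case is left open. For $n\ge2$ and $3/2\le p<2$ we do not know whether $H^p=W^p$. By Theorem~\ref{T2}, a counterexample would have to be discontinuous, and the two terms of $\cB\phi$ could not belong to $L^{3/2}_\loc$ separately.
\end{rem}

\noindent{\bf Methods of the proofs.} To approximate $\phi$ we truncate it, mollify the indicator of its subgraph by group convolution, and take a level set. Level sets of mollified functions are a familiar tool for intrinsic graphs \cite{ASV,CMPS,SV}, and Bousquet \cite{Bou} used subgraphs to exclude Lavrentiev's gap in Euclidean autonomous problems. The chain rule, written in the kinetic form of \cite{LPT}, makes the equation for the subgraph linear. Jensen's inequality then gives strong $L^p$ convergence of the gradients for a suitably chosen level.

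The chain rule itself has three different proofs. For $p\ge2$ the fields $Z_1,Z_2$ give half a derivative in $\tau$, which is exactly what a commutator estimate in the style of \cite{CET} requires. For continuous functions we differentiate a maximum over finite unions of intervals. For $p=3/2$ we show that a shock forces $\phi$ to vanish on a set of too large capacity. The counterexamples place a shock on a surface with a characteristic set of positive measure and spread it out elsewhere. Such surfaces were found by Balogh \cite{Bal}; we need a variant of his construction with control of the gaps.

\medskip
\noindent{\bf Organization.} Section~\ref{S2} fixes the notation. Section~\ref{S3} contains the proofs of Theorems~\ref{T1}--\ref{T3}, except for Theorem~\ref{T2}(iii), which is proved in Section~\ref{S4}. Section~\ref{S5} extends the density result to Carnot groups of step two, and Section~\ref{S6} applies it to the area formula. The Cantor construction is given in the Appendix.

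\section{Preliminaries}\label{S2}

\noindent{\bf Notation.} We write $Z=(Z_0,\dots,Z_{2m})$ and $Z'=(Z_1,\dots,Z_{2m})$. A \emph{vertical line} is a line in the direction $e_\tau$ of the $\tau$-axis. The letter $C$ denotes constants that may change from line to line.

\medskip
\noindent{\bf Linear fields.} Each $Z_j$ with $j\ge1$ is a partial derivative, or becomes one after a volume-preserving change of variables $\tau\mapsto\tau-z_{j-1}z_j$. Hence, if $\phi,Z_j\phi\in L^1_\loc$, then $\phi$ has a representative that is locally absolutely continuous on almost every integral curve of $Z_j$, and
\begin{equation}\label{lin}
Z_j\,b(\phi)=b'(\phi)Z_j\phi\qquad\text{for $b\in C^1(\R)$ with bounded derivative.}
\end{equation}
Let $n\ge2$ and $r>0$. Starting at $x$, follow $Z_1$, $Z_2$, $-Z_1$, $-Z_2$ in turn, each for time $r$. We call the resulting path $\gamma_t(x)$, $0\le t\le4r$, the \emph{$r$-loop} from $x$. It ends at $x+r^2e_\tau$. Each $\gamma_t$ is an affine volume-preserving map that sends vertical lines to vertical lines, and $\gamma_t\to\mathrm{id}$ locally uniformly as $r\to0$. If $Z_1\phi,Z_2\phi\in L^1_\loc$, then $\phi$ is absolutely continuous along almost every $r$-loop in $\Omega$, and
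\begin{equation}\label{loop}
\phi(x+r^2e_\tau)-\phi(x)=\int_0^r\big[Z_1\phi\circ\gamma_t-Z_1\phi\circ\gamma_{2r+t}
+Z_2\phi\circ\gamma_{r+t}-Z_2\phi\circ\gamma_{3r+t}\big](x)\,dt .
\end{equation}

\noindent{\bf Subgraphs.} With a measurable $\phi$ we associate the function $\chi$ and the measure $\mu$ on $\R\times\Omega$ given by
\[
\chi(s,x)=\one_{\{s<\phi(x)\}},\qquad \int f\,d\mu=\int_\Omega f(\phi(x),x)\,dx .
\]
We always have $\partial_s\chi=-\mu$.

\begin{lem}\label{kin}
Let $\phi\in W^1(\Omega)$ and $w=\nabla^\phi\phi$. Then $\phi$ obeys the chain rule if and only if
\begin{equation}\label{K}
Z\chi=w(x)\,\mu\qquad\text{in }\R\times\Omega.
\end{equation}
\end{lem}
\begin{proof}
It suffices to test \eqref{K} with products $\theta(s)\psi(x)$. After integration in $s$, the component with $Z_0$ becomes \eqref{CR}. The other components become \eqref{lin} with $b=\beta$.
\end{proof}

\section{Main proofs}\label{S3}

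\subsection{Proof of the density result}

\begin{prop}\label{approx}
If $\phi\in W^p(\Omega)$ obeys the chain rule, then $\phi\in H^p(\Omega)$, and the last two assertions of Theorem~\ref{T2} hold.
\end{prop}

\begin{proof}
Let $w=\nabla^\phi\phi$. If no boundary values are prescribed, put $\phi_0=0$.

\emph{Step 1: truncation.} Let $N>\sup_\Omega|\phi_0|$ and $\phi_N=\max\{-N,\min\{N,\phi\}\}$. The subgraph of $\phi_N$ has indicator $\one_{\{s\le-N\}}+\one_{\{|s|<N\}}\chi$ almost everywhere. The fields $Z_j$ do not differentiate in $s$, so \eqref{K} may be multiplied by smooth functions of $s$ that increase to $\one_{(-N,N)}$. It follows that \eqref{K} holds for the pair $\phi_N$, $w_N=w\one_{\{|\phi|<N\}}$. Since $\phi_N\to\phi$ in $L^2$ and $w_N\to w$ in $L^p$, it suffices to approximate this pair. We drop the index and assume that $|\phi|\le N$.

\emph{Step 2: mollification.} For $g=(\sigma,\eta',z',\tau')\in\R^{2n+1}$ define
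\[
T_gx=\Big(\eta+\eta',\ z+z',\ \tau+\tau'+\sigma\eta+\sum_{j=1}^m z'_{2j-1}z_{2j}\Big),
\qquad L_g(s,x)=(s+\sigma,T_gx).
\]
These are the left translations: composition with $L_g$ commutes with $\partial_s$ and with $Z$. The maps $T_g$ and $L_g$ preserve volume. So do the maps $g\mapsto L_gP$ and $g\mapsto L_g^{-1}P$ for fixed $P$, because their Jacobian matrices are triangular with diagonal entries $\pm1$.

Let $\rho_\ve$ be a standard mollifier on $\R^{2n+1}$, $\ve<1$. Put $k_\ve(P,\tilde P)=\rho_\ve(g)$, where $g$ is determined by $L_gP=\tilde P$. Fix a compact set $K\subset\Omega$. For small $\ve$ the function
\[
v_\ve(P)=\int\rho_\ve(g)\chi(L_gP)\,dg=\int k_\ve(P,\tilde P)\chi(\tilde P)\,d\tilde P
\]
is smooth near $\R\times K$, takes values in $[0,1]$, and equals $\chi$ for $|s|\ge N+1$. Moreover,
\begin{equation}\label{a1}
\int_{\R\times K}|v_\ve-\chi|\le\int\rho_\ve(g)\,\|\phi\circ T_g-\sigma-\phi\|_{L^1(K)}\,dg\xrightarrow[\ve\to0]{}0.
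\end{equation}
Writing $P=(s,x)$ and $\tilde P=(\tilde s,\tilde x)$, we get from \eqref{K}
\[
-\partial_sv_\ve(P)=\int k_\ve(P,\tilde P)\,d\mu(\tilde P),\qquad
Zv_\ve(P)+w(x)\partial_sv_\ve(P)=\int k_\ve(P,\tilde P)\big(w(\tilde x)-w(x)\big)\,d\mu(\tilde P).
\]
Let $\Psi(\xi,r)=|\xi|^pr^{1-p}$ for $r>0$, and $\Psi(0,0)=0$. This function is convex and positively homogeneous of degree one, hence subadditive. For a smooth $v$ put
\[
J(v):=\Psi(Zv+w\,\partial_sv,\,-\partial_sv).
\]
Jensen's inequality gives $J(v_\ve)(P)\le\int k_\ve(P,\tilde P)|w(\tilde x)-w(x)|^p\,d\mu(\tilde P)$. We integrate in $P$ and substitute $P=L_g^{-1}\tilde P$ to obtain
\begin{equation}\label{a2}
\int_{\R\times K}J(v_\ve)\le\int\rho_\ve(g)\,\|w\circ T_g-w\|_{L^p(K)}^p\,dg\xrightarrow[\ve\to0]{}0.
\end{equation}

\emph{Step 3: gluing.} Let $\Sigma=(-N-1,N+1)\times\Omega$, and take $\kappa>0$ so small that $\kappa|s-\phi_0|\le1/8$ on $\Sigma$. Let $\{\zeta_i\}$ be a locally finite smooth partition of unity in $\Omega$ with compact supports $K_i$. Set $v_i=v_{\ve_i}$ and
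\[
v=\sum_i\zeta_iv_i,\qquad R=\sum_i(Z\zeta_i)(v_i-\chi),\qquad V=v-\kappa(s-\phi_0).
\]
By \eqref{a1}, \eqref{a2}, and $|v_i-\chi|\le1$, we can choose the $\ve_i$ so that
\[
\|v-\chi\|_{L^1(\Sigma)}\le\kappa,\qquad\|R\|_{L^p(\Sigma)}\le\kappa,\qquad
\sum_i\int_{\R\times K_i}J(v_i)\le\kappa .
\]
Since $\sum_iZ\zeta_i=0$, we have
\[
-\partial_sV=\kappa-\sum_i\zeta_i\partial_sv_i\ge\kappa,\qquad
ZV+w\partial_sV=\sum_i\zeta_i(Zv_i+w\partial_sv_i)+R+\kappa(Z\phi_0-w).
\]
By the subadditivity of $\Psi$,
\begin{equation}\label{a3}
\int_\Sigma J(V)\le\kappa+\kappa^{1-p}\int_\Sigma|R+\kappa(Z\phi_0-w)|^p\le C\kappa,
\end{equation}
with $C$ independent of $\kappa$.

\emph{Step 4: choice of a level.} We have $V(-N-1,x)\ge7/8$ and $V(N+1,x)\le1/8$. Therefore, for $\lambda\in(3/8,5/8)$, the equation $V(\phi^\lambda(x),x)=\lambda$ defines $\phi^\lambda\in C^\infty(\Omega)$ with $|\phi^\lambda|<N+1$. Differentiating this equation gives $\nabla^{\phi^\lambda}\phi^\lambda=-ZV/\partial_sV$, evaluated at $s=\phi^\lambda(x)$. The substitution $\lambda=V(s,x)$ and \eqref{a3} yield
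\[
\int_{3/8}^{5/8}\int_\Omega|\nabla^{\phi^\lambda}\phi^\lambda-w|^p\,dx\,d\lambda\le\int_\Sigma J(V)\le C\kappa .
\]
Hence $\|\nabla^{\phi^\lambda}\phi^\lambda-w\|_{L^p}^p\le4C\kappa$ for some $\lambda$. For $s$ between $\phi(x)$ and $\phi^\lambda(x)$ we have $|v-\chi|\ge1/4$. Thus $\|\phi^\lambda-\phi\|_{L^1}\le4\kappa$. The functions are uniformly bounded, so letting $\kappa\to0$ proves \eqref{conv}.

If $\phi$ is continuous, we may also require that $v_i=\chi$ at the points of $\R\times K_i$ where $|s-\phi(x)|>\kappa$. Then $|\phi^\lambda-\phi|\le\kappa$ in $\Omega$. Together with Step 1, this gives locally uniform convergence.

\emph{Step 5: boundary values.} Suppose that $\phi=\phi_0$ outside a compact set $K\subset\Omega$. In Step 3 use two functions: $\zeta_1\in C_c^\infty(\Omega;[0,1])$, equal to $1$ near $K$, and $\zeta_0=1-\zeta_1$. Define $v_1$ as before, and let
\[
v_0=\Theta\big((s-\phi_0)/\ve_0\big),\qquad\ve_0\le\kappa,
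\]
where $\Theta$ is smooth and nonincreasing, $\Theta=1$ on $(-\infty,-1]$, and $\Theta=0$ on $[1,\infty)$. Outside $K$ we have $Zv_0=-(\partial_sv_0)Z\phi_0$ and $|Z\phi_0-w|\le C|s-\phi_0|$. Hence $\int J(v_0)\,ds\le C\ve_0^p$ and $\int|v_0-\chi|\,ds\le2\ve_0$ there, and Steps 3 and 4 apply.

Outside $\supp\zeta_1$ the function $V$ depends only on $s-\phi_0$. So there $\phi^\lambda=\phi_0+c$ with a constant $|c|\le\ve_0$. Fix $\tilde\zeta\in C^\infty(\R^{2n})$ that vanishes near $\supp\zeta_1$ and equals $1$ near $\R^{2n}\setminus\Omega$. Then $\phi^\lambda-c\tilde\zeta\in\phi_0+C_c^\infty(\Omega)$. This correction changes the function and its intrinsic gradient by at most $C\kappa$.
\end{proof}

We turn to the chain rule. For bounded $f$ the next lemma is known, see \cite{Daf,ABC}. We give a direct proof for integrable $f$.

\begin{lem}\label{cont}
Let $u=u(\eta,\tau)$ be continuous on an open subset of $\R^2$, and let $\cB u=f\in L^1_\loc$. Then $u$ obeys the chain rule.
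\end{lem}

\begin{proof}
Fix $k$ with $|\{u=k\}|=0$; this excludes only countably many values. Put $Q(r)=\frac12(r^2-k^2)$, and fix a rectangle $[\eta_1,\eta_2]\times[a,b]$ in the domain. For a union $E\subset[a,b]$ of at most $N$ intervals $(a_i,b_i)$ with disjoint closures, let
\[
\Phi_E(\eta)=\int_E(u(\eta,\tau)-k)\,d\tau,\qquad M_N(\eta)=\max_E\Phi_E(\eta).
\]
The maximum is attained by compactness, after merging intervals that touch. Since $u$ is continuous, the equation shows that $\Phi_E$ is absolutely continuous, with
\begin{equation}\label{c1}
\Phi_E'(\eta)=\sum_i\big[Q(u(\eta,a_i))-Q(u(\eta,b_i))\big]+\int_Ef(\eta,\tau)\,d\tau .
\end{equation}
This holds simultaneously for all $E$ at every Lebesgue point of the map $\eta\mapsto f(\eta,\cdot)\in L^1(a,b)$. The right-hand side is bounded by $CN+\|f(\eta,\cdot)\|_{L^1}$, so $M_N$ is absolutely continuous too.

Take such a Lebesgue point $\eta$ at which all the $M_N$ are differentiable and the set $\{u(\eta,\cdot)=k\}$ is null. Almost every $\eta$ has these properties. Let $E_N$ be a maximizer at $\eta$. The function $M_N-\Phi_{E_N}\ge0$ vanishes at $\eta$, so $M_N'(\eta)=\Phi_{E_N}'(\eta)$. The endpoints of $E_N$ that lie in $(a,b)$ can be moved freely, so $u=k$ at these points, and they do not contribute to \eqref{c1}. Thus
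\begin{equation}\label{c2}
M_N'(\eta)=\epsilon_a\,Q(u(\eta,a))-\epsilon_b\,Q(u(\eta,b))+\int_{E_N}f(\eta,\tau)\,d\tau,
\end{equation}
where $\epsilon_a,\epsilon_b\in\{0,1\}$ record whether $a$ and $b$ are endpoints of $E_N$.

The set $O=\{u(\eta,\cdot)>k\}\cap(a,b)$ is open, so $M_N(\eta)\to\int_a^b(u-k)^+d\tau$; this holds for every $\eta$. The difference of these two numbers equals $\int_{E_N\triangle O}|u-k|\,d\tau$. Hence $|E_N\triangle O|\to0$. If $u(\eta,a)\ne k$, some fixed interval $(a,a+h)$ contains no endpoint of any $E_N$. It is then contained in $E_N$ or disjoint from it, and so $\epsilon_a=\one_{\{u(\eta,a)>k\}}$ for large $N$. If $u(\eta,a)=k$, the first term in \eqref{c2} vanishes. The same applies to $b$.

The right-hand side of \eqref{c2} is bounded by $C+\|f(\eta,\cdot)\|_{L^1}$, uniformly in $N$. We integrate over $[\eta_1,\eta_2]$ and let $N\to\infty$. This gives the integral form, on an arbitrary rectangle, of
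\[
\partial_\eta(u-k)^++\partial_\tau\big(\one_{\{u>k\}}Q(u)\big)=\one_{\{u>k\}}f .
\]
Multiplying by $\theta'(k)$ and integrating in $k$, we obtain \eqref{CR}.
\end{proof}

\begin{lem}\label{L2}
Let $n\ge2$. If $\phi,Z_1\phi,Z_2\phi\in L^2_\loc(\Omega)$ and $\cB\phi\in L^1_\loc(\Omega)$, then $\phi$ obeys the chain rule.
\end{lem}

\begin{proof}
Let $K\subset\Omega$ be compact. The integrand in \eqref{loop} tends to zero in $L^2(K)$ as $r\to0$, uniformly in $t$. Hence, for every such $K$,
\begin{equation}\label{half}
\|\phi(\cdot+te_\tau)-\phi\|_{L^2(K)}^2=o(|t|)\qquad\text{as }t\to0 .
\end{equation}
Let the subscript $\ve$ denote mollification in $\tau$ alone, with kernel $\varrho_\ve$. Then
\[
\partial_\eta\phi_\ve+\phi_\ve\partial_\tau\phi_\ve=(\cB\phi)_\ve-r_\ve,
\]
where, because $\int\varrho_\ve'=0$,
\[
r_\ve(x)=\tfrac12\partial_\tau\big((\phi^2)_\ve-\phi_\ve^2\big)(x)
=\frac12\int\varrho_\ve'(t)\big(\phi(x-te_\tau)-\phi_\ve(x)\big)^2dt .
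\]
By \eqref{half},
\[
\|r_\ve\|_{L^1(K)}\le\frac C\ve\sup_{|t|\le\ve}\|\phi(\cdot+te_\tau)-\phi\|_{L^2(K)}^2\to0 .
\]
Both $\partial_\eta\phi_\ve$ and $\partial_\tau\phi_\ve$ are locally integrable, so the usual chain rule gives
\[
\partial_\eta\beta(\phi_\ve)+\partial_\tau q(\phi_\ve)=\theta(\phi_\ve)\big((\cB\phi)_\ve-r_\ve\big).
\]
The functions $\beta,q,\theta$ are bounded and continuous, and \eqref{CR} follows as $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Smooth functions obey \eqref{CR}, and this identity is preserved under the convergence \eqref{conv}. The converse and the last two assertions are Proposition~\ref{approx}. Case (i) follows from Lemma~\ref{L2}. In case (ii), for almost every $z$ the restriction $\phi(\cdot,z,\cdot)$ satisfies the assumptions of Lemma~\ref{cont} with $f=\cB\phi(\cdot,z,\cdot)$, and we integrate in $z$. Case (iii) is Proposition~\ref{P32} below.
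\end{proof}

\subsection{Proof of the absence and presence of the gap}

Let $n\ge2$ and $Q_0=[0,1]^{2m}$. The following lemma is proved in the Appendix.

\begin{lem}\label{cantor}
For every $\alpha\in(0,1)$ there are a compact set $K\subset Q_0$ with $|K|>0$, a Lipschitz function $d:Q_0\to[0,1]$ with zero set $K$, and $g\in C^1(Q_0)$ such that
\[
|Z'(\tau-g(z))|\le Cd(z)^\alpha,\qquad
\int_{Q_0\setminus K}d^{-\gamma}\,dz<\infty\quad\text{for all }\gamma<\frac{1-\alpha}2 .
\]
\end{lem}

Fix an odd nondecreasing $S\in C^\infty(\R)$ with $S(r)=1$ for $r\ge1$. The next lemma describes a front located at $\tau=G$ and having thickness $\Delta$.

\begin{lem}\label{front}
Let $p>1$. Let $G$ and $\Delta\ge0$ be Lipschitz functions of $(\eta,z)$ on a box $U$, and put $\Lambda=|\partial_\eta G|+|Z'(\tau-G)|+|\nabla\Delta|$. Assume that $\Lambda=0$ a.e.\ on $\{\Delta=0\}$ and that $\int_{\{\Delta>0\}}\Delta^{1-p}\Lambda^p<\infty$. Define
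\[
u=S\Big(\frac{\tau-G}\Delta\Big)\ \text{ where }\Delta>0,\qquad
u=\sgn(\tau-G)\ \text{ where }\Delta=0 .
\]
Then $\partial_\eta u,Z'u\in L^p(U\times\R)$ and $\partial_\tau(u^2)\in L^1(U\times\R)$. Moreover, for $t\ge1$,
\begin{equation}\label{burg}
\int_{U\times\R}\big|\tfrac12\partial_\tau(u^2)\big|^t=c_t\int_{\{\Delta>0\}}\Delta^{1-t},
\qquad c_t=\int_\R|SS'|^t .
\end{equation}
\end{lem}

\begin{proof}
The Lipschitz functions $u_\ve=S((\tau-G)/(\Delta+\ve))$ converge to $u$ boundedly and almost everywhere. They satisfy
\[
|\partial_\eta u_\ve|+|Z'u_\ve|\le\frac{C\Lambda}{\Delta+\ve}\,\one_{\{|\tau-G|\le\Delta+\ve\}} .
\]
The integral of the $p$-th power of the right-hand side is at most $C\int_{\{\Delta>0\}}\Delta^{1-p}\Lambda^p$. The first claim follows by weak compactness. On a vertical line with $\Delta=0$ we have $u^2=1$ almost everywhere. On the other vertical lines $u^2$ is smooth, and a change of variables gives \eqref{burg}.
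\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We may assume $p>1$. Take $K,d,g$ from Lemma~\ref{cantor}, and put
\[
\delta=d^{1+\alpha},\qquad T=2+\max|g| .
\]
We apply Lemma~\ref{front} on $U=(0,1)^{2m+1}$ with $G=g$ and $\Delta=\delta$. Here $\Lambda\le Cd^\alpha$, so $\delta^{1-p}\Lambda^p\le Cd^{1+\alpha-p}$. By Lemma~\ref{cantor},
\begin{align}
\int_{Q_0\setminus K}\delta^{1-p}\Lambda^p&<\infty&&\text{if }\ p<\frac{3+\alpha}2,\label{e1}\\
\int_{Q_0\setminus K}\delta^{1-p}&<\infty&&\text{if }\ (1+\alpha)(p-1)<\frac{1-\alpha}2 .\label{e2}
\end{align}
If $p<2$, then \eqref{e1} holds for $\alpha$ close to $1$. If $p<3/2$, then both \eqref{e1} and \eqref{e2} hold for $\alpha$ close to $0$. So $\phi=u$ has the required integrability on $\Omega=U\times(-T,T)$.

Since $\phi$ does not depend on $\eta$, the chain rule would make $q(\phi)$ absolutely continuous on almost every vertical line. But on the lines over $K$ this function jumps by $\int_{-1}^1s\theta(s)\,ds$, which is nonzero for a suitable $\theta$.
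\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{growth} and Vitali's theorem, \eqref{conv} implies $\cF[\phi_k]\to\cF[\phi]$. Hence (i) and (ii) follow from Theorem~\ref{T2}.

To prove (iii), we take $\Omega=U\times(-T,T)$, where $U\subset\R^{2n-1}$ is a box and $T\ge2$, and $\phi_0=A\,S(\tau)$ with $A>0$ large.

\emph{Smooth competitors.} Let $\psi\in\phi_0+C_c^\infty(\Omega)$. By \eqref{CR} and the divergence theorem,
\[
\int_\Omega\theta(\psi)\cB\psi=\int_\Omega\theta(\phi_0)\cB\phi_0=|U|\int_{-A}^As\,\theta(s)\,ds .
\]
Taking the supremum over $|\theta|\le1$ gives $\|\cB\psi\|_{L^1}\ge A^2|U|$. By H\"older's inequality and \eqref{growth},
\begin{equation}\label{low}
\cF[\psi]\ge\nu A^{2p}(2T)^{1-p}|U|-L|\Omega| .
\end{equation}

\emph{A competitor with a shock.} We claim that there is $T$ with the following property. For every $\ve>0$ there are a box $U$ and a bounded function $u$ on $\Omega$, equal to $S(\tau)$ near $\partial\Omega$, such that
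\begin{equation}\label{claim}
\partial_\eta u,\,Z'u\in L^p(\Omega),\qquad
\int_\Omega\big|\tfrac12\partial_\tau(u^2)\big|^p\le C\ve|U|,
\end{equation}
with $C$ independent of $\ve$. Granting this, put $\phi=Au\in W^p_{\phi_0}(\Omega)$. The term $\frac12\partial_\tau(\phi^2)$ is quadratic in $A$, and all the other terms of $\nabla^\phi\phi$ are linear in $A$. Hence
\[
\limsup_{A\to\infty}A^{-2p}\cF[\phi]\le LC\ve|U| .
\]
If we fix $\ve$ small and then take $A$ large, $\cF[\phi]$ is smaller than the right-hand side of \eqref{low}. It remains to prove the claim.

For $n=1$ take $T=2$, $U=(0,1)$, and
\[
u=\zeta(\eta)\sgn\tau+(1-\zeta(\eta))S(\tau),
\]
where $\zeta\in C_c^\infty(U;[0,1])$ and $|\{\zeta\ne1\}|<\ve$. Then $\partial_\eta u$ is bounded. The function $u^2=(\zeta+(1-\zeta)|S|)^2$ is Lipschitz, and $|\partial_\tau(u^2)|\le C\one_{\{\zeta\ne1\}}$. This gives \eqref{claim}.

Let now $n\ge2$ and $p<3/2$. Choose $p_1\in(p,3/2)$, and then $\alpha$ so that \eqref{e1} and \eqref{e2} hold for $p_1$. Let $K,g,\delta,T$ be as in the previous proof. The function equal to $\delta^{1-p}$ outside $K$ and to $0$ on $K$ is integrable. Taking one of its Lebesgue points in $K$, we find an open cube $Q\subset Q_0$ with $\int_{Q\setminus K}\delta^{1-p}\le\ve|Q|$. Let $U=(0,1)\times Q$, let $\ell$ be the distance from $\partial U$, and for small $h>0$ set
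\[
\sigma=\min\{1,(3-\ell/h)^+\},\qquad
\Delta=\max\{\delta,\sigma\},\qquad
G=g\,\min\{1,(\ell/h-1)^+\}.
\]
For $1\le t<2$ the coarea formula gives $\int_{\{\sigma>0\}}\sigma^{1-t}\le C(U,t)\,h$. On $\{\sigma=0\}$ we have $\Delta=\delta$ and $G=g$, while on $\{\sigma>0\}$ the function $\Lambda$ is bounded and $\Delta\ge\sigma$. So Lemma~\ref{front} applies with the exponent $p_1$. The resulting function $u$ equals $S(\tau)$ where $\ell\le h$ and where $|\tau|\ge T-1$. Finally, for small $h$,
\[
\int_{\{\Delta>0\}}\Delta^{1-p}\le\int_{Q\setminus K}\delta^{1-p}+\int_{\{\sigma>0\}}\sigma^{1-p}\le2\ve|U| .
\]
Now \eqref{claim} follows from \eqref{burg}.
\end{proof}

\section{Results at the exponent $3/2$}\label{S4}

We begin with a capacity estimate in the plane.

\begin{lem}\label{cap}
Let $J,I$ be bounded intervals with $|J|\le|I|$, and let $\xi\in W^{1,3/2}(J\times I)$. Assume that $\xi=0$ on $J_0\times I$, where $J_0\subset J$ and $|J_0|\ge|J|/2$. Let $Y$ be the set of $\tau\in I$ for which $\xi(\cdot,\tau)$ is absolutely continuous and attains the value $1$. Then $|Y|\le C\mathcal E^2$, where $\mathcal E=\int_{J\times I}|\nabla\xi|^{3/2}$ and $C$ is an absolute constant.
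\end{lem}

\begin{proof}
Cover $J\times I$ by squares of side $|J|$ that are contained in it and overlap at most twice. On each of them $\xi$ vanishes on a set of at least half the area. The Sobolev--Poincar\'e inequality therefore gives $\int\xi^6\le C(\int|\nabla\xi|^{3/2})^4$ on each square. Summing, we get $|\{\xi>1/2\}|\le C\mathcal E^4$. For almost every $\tau\in Y$ the function $\xi(\cdot,\tau)$ takes both values $0$ and $1$. Hence
\[
\tfrac12|Y|\le\int_{\{\xi>1/2\}}|\nabla\xi|\le\mathcal E^{2/3}|\{\xi>1/2\}|^{1/3}\le C\mathcal E^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{P32}
Let $n\ge2$. If $\phi\in W^{3/2}(\Omega)$ and $\partial_\eta\phi\in L^{3/2}_\loc(\Omega)$, then $\phi$ obeys the chain rule.
\end{prop}

\begin{proof}
We have $\partial_\eta\beta(\phi)=\theta(\phi)\partial_\eta\phi$ and $\partial_\tau(\phi^2)\in L^{3/2}_\loc$. So we must show that
\begin{equation}\label{vert}
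\partial_\tau q(\phi)=\tfrac12\theta(\phi)\,\partial_\tau(\phi^2).
\end{equation}
On almost every vertical line $\phi^2$ is locally absolutely continuous. Suppose that on such a line the sign of $\phi$ is a.e.\ constant on each component of $\{\phi^2>0\}$. Then $(\phi^+)^2$ and $(\phi^-)^2$ are locally absolutely continuous as well. The functions $y\mapsto q(\pm\sqrt y)$ are of class $C^1$ on $[0,\infty)$, with derivatives $\frac12\theta(\pm\sqrt y)$, so \eqref{vert} holds on this line. It is thus enough to prove the sign condition for almost every line.

Assume that it fails. By Fubini's theorem we may freeze all variables except $z=(z_1,z_2)$ and $\tau$. There are then $c>0$, open intervals $I_1\Subset I_2\Subset I$, a square $D$ with $D\times I$ compactly contained in the slice of $\Omega$, and a set $K\subset D$ of positive measure with the following properties. For $z\in K$ we have $|\phi(z,\cdot)|>c$ a.e.\ on $I$, and $\phi(z,\cdot)$ takes both signs on subsets of $I_1$ of positive measure.

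A nonconstant indicator function has variation at least $1$. Hence, for $z\in K$, the set
\[
B_t(z)=\{\tau\in I_1:\ \phi(z,\tau)\phi(z,\tau+t)<0\}
\]
satisfies $\liminf_{t\downarrow0}|B_t(z)|/t\ge1$. After shrinking $K$, we may assume that $|B_t(z)|\ge t/2$ for all $z\in K$ and $0<t<t_0$.

Let $\xi=b(\phi^2)$, where $b\in C^1([0,\infty);[0,1])$, $b(0)=1$, and $b=0$ on $[c^2,\infty)$. By \eqref{lin} and the assumption on $\phi^2$, we have $Z_1\xi,Z_2\xi,\partial_\tau\xi\in L^{3/2}$. So $\xi$ belongs to the Euclidean space $W^{1,3/2}(D\times I)$. It vanishes on $K\times I$, and therefore
\[
e(z):=\int_I|\nabla\xi(z,\tau)|^{3/2}\,d\tau=0\qquad\text{for a.e. }z\in K.
\]
Choose a density point $z^0$ of $K$ that is a Lebesgue point of $e$, with $e(z^0)=0$. Let $Q_r$ be the square of side $2r$ centred at $z^0$. Then
\begin{equation}\label{leb}
|Q_{2r}\setminus K|=o(r^2),\qquad\int_{Q_{2r}}e\,dz=o(r^2).
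\end{equation}

For $z\in K\cap Q_r$ keep the lowest part of $B_{r^2}(z)$ of measure $r^2/2$. These parts form a measurable set $E\subset\R^3$, and $|E|\ge r^4$ for small $r$. For almost every $x\in E$, the function $\phi$ is continuous along the $r$-loop from $x$ and has opposite signs at its ends. So $\xi$ attains the value $1$ on one of the four sides. One fixed side works for a subset of $E$ of measure at least $r^4/4$. Let $E'$ be the set of the initial points of these sides. Then $|E'|\ge r^4/4$, the set $E'$ meets each vertical line in measure at most $r^2/2$, and all these sides lie in $Q_{2r}\times I_2$.

Suppose first that the side is parallel to $Z_1=\partial_{z_1}$. Fix $\ve>0$. Call $y$ \emph{good} if $K$ occupies at least half of the segment $Q_{2r}\cap\{z_2=y\}$ and the integral of $e$ over this segment is at most $\ve r$. By \eqref{leb}, the other values of $y$ with $|y-z_2^0|<2r$ form a set of measure $o(r)$. They contribute at most $o(r)\cdot4r\cdot r^2/2=o(r^4)$ to $|E'|$. For good $y$, Lemma~\ref{cap} shows that the points of $E'$ with $z_2=y$ have their $\tau$-coordinates in a set of measure at most $C\ve^2r^2$. Altogether,
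\[
\tfrac14r^4\le|E'|\le C\ve^2r^4+o(r^4).
\]
This is impossible for small $\ve$ and $r$.

If the side is parallel to $Z_2$, replace $\tau$ by $\tau-z_1(z_2-z_2^0)$. This change of variables turns $Z_2$ into $\partial_{z_2}$, and it preserves volume and vertical lines. Over $Q_{2r}$ it is uniformly bi-Lipschitz and moves points by $O(r)$. The same argument then applies on $Q_{2r}\times I_2$, with $z_1$ and $z_2$ interchanged.
\end{proof}

\section{Carnot groups of step two}\label{S5}

Let $X_0,\dots,X_k$ be a basis of the first layer of a Carnot group of step two, and identify the second layer with $\R^l$. We use the coordinates
\[
(s,\eta,\tau)\mapsto\exp(\tau)\exp(\eta_kX_k)\cdots\exp(\eta_1X_1)\exp(sX_0),\qquad x=(\eta,\tau)\in\R^k\times\R^l .
\]
Then $X_0=\partial_s$ and, for $1\le j\le k$,
\[
X_j=\partial_{\eta_j}+\big(s\,a_j+c_j(\eta)\big)\cdot\nabla_\tau,\qquad
a_j=[X_0,X_j],\quad c_j(\eta)=\sum_{i<j}\eta_i[X_i,X_j].
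\]
The intrinsic gradient in the direction $X_0$ has the components
\[
\cB_j\phi=\partial_{\eta_j}\phi+c_j\cdot\nabla_\tau\phi+\tfrac12a_j\cdot\nabla_\tau(\phi^2).
\]
We define $W^p$ and $H^p$ as before. The chain rule now means that for all $j$ and $\theta$
\[
\partial_{\eta_j}\beta(\phi)+c_j\cdot\nabla_\tau\beta(\phi)+a_j\cdot\nabla_\tau q(\phi)=\theta(\phi)\,\cB_j\phi .
\]

\begin{theo}\label{T4}
In every Carnot group of step two, and for every $1\le p<\infty$, a function $\phi\in W^p(\Omega)$ belongs to $H^p(\Omega)$ if and only if it obeys the chain rule. Every continuous $\phi\in W^p(\Omega)$ does so, and Theorem~\ref{T1}(ii) remains valid.
\end{theo}

\begin{proof}
Lemma~\ref{kin} and Proposition~\ref{approx} hold with the same proofs, with $Z=(X_1,\dots,X_k)$ and
\[
T_g(\eta,\tau)=\Big(\eta+\eta',\ \tau+\tau'+\sum_j\big(\sigma a_j+c_j(\eta')\big)\eta_j\Big),\qquad g=(\sigma,\eta',\tau').
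\]
Indeed, the fields $X_j$ are divergence free and do not differentiate in $s$, composition with $L_g$ commutes with them and with $\partial_s$, and the maps listed in Step 2 still preserve volume.

Let $\phi$ be continuous and fix $j$. Since $c_j$ does not depend on $\eta_j$, the substitution $\tau\mapsto\tau-\eta_jc_j(\eta)$ removes the term with $c_j$ from $\cB_j$. If $a_j=0$, the chain rule for $\cB_j$ is the usual one. Otherwise $\cB_j$ is Burgers' operator on the planes spanned by the $\eta_j$-axis and $a_j$, and Lemma~\ref{cont} applies on almost every such plane. The equality of the infima follows from Vitali's theorem, as before.
\end{proof}

\section{Applications to the area formula}\label{S6}

We return to $\HH^n$. The horizontal perimeter $P(\phi)$ of the subgraph of $\phi$ in $\R\times\Omega$ is the total variation of $(\partial_s\chi,Z\chi)$; it is infinite if this distribution is not a finite measure. The formula $P(\phi)=\mathcal A[\phi]$ is known for intrinsic regular graphs \cite{ASV}, intrinsic Lipschitz graphs \cite{CMPS}, and limits of smooth graphs \cite{MV}. It turns out to characterize the closure of smooth functions.

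\begin{coro}
If $\phi\in W^p(\Omega)$, then $P(\phi)\ge\mathcal A[\phi]$, with equality if and only if $\phi\in H^p(\Omega)$. In particular, the area formula holds for every continuous $\phi\in W^1(\Omega)$ and, if $n\ge2$, for every $\phi\in W^2(\Omega)$.
\end{coro}

\begin{proof}
Let $w$ be a Borel representative of $\nabla^\phi\phi$. If $\phi\in H^p(\Omega)$, then \eqref{K} gives $(\partial_s\chi,Z\chi)=(-1,w)\mu$, and so $P(\phi)=\mathcal A[\phi]$.

Assume now only that $M=(\partial_s\chi,Z\chi)$ is a finite measure. We test it with $\theta_N(s)\psi(x)$, where $\theta_N\in C_c^\infty(\R)$ increase to $1$. Since $\phi\in L^2$, we may pass to the limit, and we find that the projection of $M$ onto $\Omega$ is $(-1,w)\,dx$. With $\omega(x)=(-1,w)/\sqrt{1+|w|^2}$, this gives
\[
\mathcal A[\phi]=\int\omega\cdot dM\le|M|(\R\times\Omega)=P(\phi).
\]
Equality forces $M=\omega|M|$. The first component of this identity reads $|M|=\sqrt{1+|w|^2}\,\mu$, and the remaining ones then give \eqref{K}. By Lemma~\ref{kin} and Theorem~\ref{T2}, $\phi\in H^p(\Omega)$.
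\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{cantor}]
Put $\ell_k=c\,2^{-2k/(1+\alpha)}$, with $c>0$ chosen so that $\sum_{k\ge1}2^{k-1}\ell_k=1/2$. Start from $[0,1]$. At step $k$, remove the middle open interval of length $\ell_k$ from each of the $2^{k-1}$ remaining intervals. The intervals of generation $k$ have length at most $2^{-k}$, and the limit set $\cC$ has measure $1/2$. Let
\[
K=\cC^{2m},\qquad d(z)=\max_i\dist(z_i,\cC).
\]
For $0<\gamma<1$,
\[
\int_{Q_0\setminus K}d^{-\gamma}\,dz\le2m\int_{[0,1]\setminus\cC}\dist(t,\cC)^{-\gamma}\,dt\le C\sum_k2^k\ell_k^{1-\gamma}.
\]
The series converges if $2(1-\gamma)>1+\alpha$, that is, if $\gamma<(1-\alpha)/2$. For $\gamma\le0$ there is nothing to prove.

For $a\in\cC$ let $a_k$ be the left endpoint of the interval of generation $k$ that contains $a$; thus $a_0=0$. Define on $\cC\times\cC$
\[
g_0(a,b)=\sum_{j\ge1}a_{j-1}(b_j-b_{j-1}).
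\]
The sum of the terms with $j>k$ differs from $a_k(b-b_k)$ by a number in $[0,4^{-k}]$. Let $(a,b)\ne(a',b')$, and let $k$ be the last generation for which $a_k=a_k'$ and $b_k=b_k'$. The two points are then at distance at least $\ell_{k+1}$. Hence
\[
|g_0(a',b')-g_0(a,b)-a(b'-b)|\le2\cdot4^{-k}\le C|(a',b')-(a,b)|^{1+\alpha}.
\]
We use Whitney's extension theorem \cite[Chapter~VI, Theorem~4]{Ste} in the following form. If $f$ is a function and $\Pi$ is an $\alpha$-H\"older vector field on a compact set, and
\[
|f(y')-f(y)-\Pi(y)\cdot(y'-y)|\le C|y'-y|^{1+\alpha},
\]
then $f$ has a $C^{1,\alpha}$ extension whose gradient equals $\Pi$ on that set. So $g_0$ extends to a function in $C^{1,\alpha}(\R^2)$ with $\nabla g_0(a,b)=(0,a)$ on $\cC\times\cC$.

Set $g(z)=\sum_{j=1}^mg_0(z_{2j-1},z_{2j})$. The field $Z'(\tau-g)$ depends only on $z$, is $\alpha$-H\"older continuous on $Q_0$, and vanishes on $K$. Since $\dist(z,K)\le Cd(z)$, it is bounded by $Cd^\alpha$.
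\end{proof}

\end{document}
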